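\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,enumitem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ab}{{\bm\alpha,\bm\beta}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Reducible hypergeometric series as diagonals]{Reducible generalized hypergeometric series as diagonals of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christol conjectured that every globally bounded $D$-finite series is the diagonal of a rational function. Let $f(z)={}_nF_{n-1}(\ab;z)$ be a globally bounded hypergeometric series with rational parameters, and cancel the upper and lower parameters that are congruent modulo $\Z$. We prove the conjecture for $f$ whenever what remains is a Hadamard product of algebraic hypergeometric series. There is no restriction on the order or on the number of cancelled pairs. In particular, the conjecture holds whenever the remaining equation has maximal unipotent monodromy at zero. Likewise, every integer sequence obtained by dividing a product of binomial coefficients by a polynomial is a multiple binomial sum. The proof converts $p$-adic integrality into a bound on the Hodge types of a product of curves, and then uses the recently announced Hodge conjecture for abelian varieties with complex multiplication.
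\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bm\alpha=(\alpha_1,\ldots,\alpha_n)$ and $\bm\beta=(\beta_1,\ldots,\beta_n)$ have entries in $\Q\setminus\Z_{\le0}$, with $\beta_n=1$. Writing $(x)_m=x(x+1)\cdots(x+m-1)$, we put
$${}_nF_{n-1}(\ab;z)=\sum_{m\ge0}\cQ_\ab(m)z^m,\qquad \cQ_\ab(m)=\prod_{i=1}^n\frac{(\alpha_i)_m}{(\beta_i)_m}.$$
This series is annihilated by $\mathcal L(\ab)=\prod_i(\delta+\beta_i-1)-z\prod_i(\delta+\alpha_i)$, where $\delta=z\,d/dz$. The operator is irreducible exactly when no $\alpha_i-\beta_j$ is an integer.

\begin{defi}
A series $f\in\Q[[z]]$ is \emph{globally bounded} if it has a positive radius of convergence and $Af(Bz)\in\Z[[z]]$ for some nonzero integers $A,B$. The \emph{diagonal} of a power series $F(x_0,\ldots,x_t)$ is $\sum_m\big([x_0^m\cdots x_t^m]F\big)z^m$, where the brackets extract a coefficient.
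\end{defi}

In the irreducible case, Vargas-Montoya \cite{V21,V22} proved that the reductions of ${}_nF_{n-1}(\ab;z)$ modulo large primes $p$ are algebraic, and he bounded their degree and height by powers of $p$. Diagonals of rational functions behave in the same way \cite{Fu,AB}. For globally bounded series this is expected to be no coincidence: Christol \cite{C86,C90} conjectured that \emph{every globally bounded $D$-finite series is the diagonal of a rational function}.

For hypergeometric series, Christol proved his conjecture when all the $\beta_i$ are integers, and also in the opposite extreme case, where the series is algebraic by \cite{BH}. Further families were found by Abdelaziz, Koutschan and Maillard \cite{AKM} and by Bostan and Yurkevich \cite{BY}. In all these cases the series is a Hadamard (termwise) product of algebraic hypergeometric series.

Here we allow the differences $\alpha_i-\beta_j$ to be integers. The effect is to multiply the coefficients by a rational function of $m$. Multiplication by a polynomial preserves diagonals. Division by a polynomial is an integration, and in general it does not. It may nevertheless preserve integrality, as the Catalan numbers and the divisibility results of \cite{GK,Guo} show. Christol's conjecture then predicts that the quotient is still a diagonal; compare also Dimitrov's conjectures on Hadamard quotients \cite{Di}. We prove this prediction for all Hadamard products of algebraic hypergeometric series.

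\subsection{Main result}
For $x\in\Q$, let $\fr{x}$ be the element of $(0,1]$ congruent to $x$ modulo $\Z$. The \emph{divisor} of $(\ab)$ is the formal sum
$$D_\ab=\sum_i[\alpha_i]-\sum_i[\beta_i]$$
of points of $\Q/\Z$. Congruent upper and lower parameters cancel in $D_\ab$, and divisors add under Hadamard products.

Let $D=\sum_\gamma n_\gamma[\gamma]$ be such a divisor, let $s\in\Q$, and let $d$ be a common denominator of $s$ and of the points of $D$. For $k$ prime to $d$, we set
$$N_D(k,s)=\sum_{\fr{k\gamma}\le\fr{ks}}n_\gamma,\qquad c_D(s)=\min_k N_D(k,s).$$
The integer $c_D(s)$ depends only on $D$ and on $s$ modulo $\Z$.

\begin{defi}
A pair $(\ab)$ with entries in $\Q\cap(0,1]$ is \emph{interlacing} if, for every $k$ prime to their denominators, the entries can be numbered so that
$$\fr{k\alpha_1}<\fr{k\beta_1}<\cdots<\fr{k\alpha_n}<\fr{k\beta_n}=1.$$
Its divisor is then also called interlacing.
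\end{defi}

By the theorem of Beukers and Heckman \cite[Theorem 4.8]{BH}, a pair is interlacing exactly when $\mathcal L(\ab)$ is irreducible and all its solutions are algebraic. Finally, we put $\Gamma_\ab(T)=\prod_i\Gamma(T+\alpha_i)/\Gamma(T+\beta_i)$, so that $\cQ_\ab(m)=\Gamma_\ab(m)/\Gamma_\ab(0)$.

\begin{theo}\label{main}
Suppose that $D=D_\ab$ is a sum of $t\ge1$ interlacing divisors. Let $R\in\Q(T)$ be nonzero and without pole in $\Z_{\ge0}$, and put
$$f(z)=\sum_{m\ge0}R(m)\cQ_\ab(m)z^m.$$
Then the following assertions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $f$ is the diagonal of a rational power series in $t+1$ variables with coefficients in $\Q$;
\item $f$ is globally bounded;
\item every pole of $R(T)\Gamma_\ab(T)$ is a rational number $-s$, and its order is at most $c_D(s)$.
\end{enumerate}
\end{theo}

The case $R=1$ is that of the series ${}_nF_{n-1}(\ab;z)$. Two special cases can be stated without any of this notation.

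\begin{coro}\label{mum}
Suppose that every nonzero class of $\Q/\Z$ contains at least as many $\alpha_i$ as $\beta_i$. If ${}_nF_{n-1}(\ab;z)$ is globally bounded, then it is the diagonal of a rational function.
\end{coro}

\begin{coro}\label{binom}
For $1\le j\le t$, let $a_j>a'_j>0$ and $b_j\ge b'_j\ge0$ be integers, and let $R\in\Q(T)$. If
$$u(m)=R(m)\prod_{j=1}^t\binom{a_jm+b_j}{a'_jm+b'_j}$$
is an integer for every $m\ge0$, then $\sum_m u(m)z^m$ is the diagonal of a rational function in $t+1$ variables. In particular, $u$ is a multiple binomial sum in the sense of \cite{BLS}.
\end{coro}

Some remarks will help to place these statements.

\textbullet\quad The equivalence of (2) and (3) is a form of Christol's criterion \cite{C86}. What is new is that they imply (1). For $t=1$ the series is algebraic, and this case is covered by F\"urnsinn and Yurkevich \cite{FY}.

\textbullet\quad Suppose that $s\notin\Z$ and that a large prime $p$ divides $m+s$ for the first time. In general, $N_D(k,s)$ with $kp\equiv1\bmod d$ is then the number of algebraic factors whose $m$-th coefficient is divisible by $p$. If one factor absorbs the denominator $m+s$ for all $p$, closure under Hadamard products gives the result. The difficulty is that the absorbing factor may depend on $p$ modulo $d$. In the examples of Section~\ref{sec_ex}, each of the $t$ factors is needed for some class of primes.

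\textbullet\quad The number $t+1$ cannot be lowered in general, by a theorem of Harder and Kramer-Miller \cite{HK}. Our proof does not give the rational function explicitly.

\textbullet\quad We do not prove Christol's conjecture for all hypergeometric series. We obtain nothing for divisors that are not sums of interlacing ones, and we do not treat Christol's irreducible series ${}_3F_2(\frac19,\frac49,\frac59;\frac13,1;z)$.

\subsection{Structure of proof}
In Section~\ref{sec_main} we reduce Theorem~\ref{main} to Theorem~\ref{onepole}, which concerns a single pole. The reduction uses Lemmas~\ref{diag} and~\ref{val}, proved in Sections~\ref{sec_diag} and~\ref{sec_val}.

In Section~\ref{sec_onepole} we read the coefficients of the Hadamard product from a differential form $\omega$ on a product of curves. Dividing them by $(m+s)^c$ amounts to finding $c$ successive rational primitives of $\omega$. Proposition~\ref{exact}, proved in Section~\ref{sec_exact}, supplies these primitives when certain Zariski cohomology groups vanish. Proposition~\ref{vanish}, proved in Section~\ref{sec_vanish}, deduces the vanishing from the inequality $c\le c_D(s)$.

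The description of diagonals by residues goes back to Deligne \cite{De} and Christol \cite{C90}. The link between exactness of forms and divisibility of their coefficients appears in Katz \cite{Ka}. The use of correspondences in Section~\ref{sec_vanish} follows the method of Bloch and Srinivas \cite{BS}. Hodge classes on surfaces were applied to special values of reducible ${}_3F_2$ series in \cite{AOT}.

\subsection{Hodge classes on abelian varieties}
A complex abelian variety is \emph{of CM type} if the Mumford--Tate group of its first cohomology is a torus. Products of such varieties are again of CM type. We rely on the following result.

\begin{theo}[\cite{OAI}]\label{hodge}
On a complex abelian variety of CM type, every rational Hodge class is a $\Q$-linear combination of classes of algebraic cycles.
\end{theo}

At present this theorem is available as a preprint. We use it once, as a quoted result, in Step~III of Section~\ref{sec_vanish}. The other results quoted in our proofs are classical.

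\section{Examples}\label{sec_ex}

\begin{exem}
Let $\ell$ be a prime, choose any $a_0,\ldots,a_{\ell-1}$ in $\{1,\ldots,\ell-1\}$, and put $\alpha_i=\fr{a_i(1+i\ell)/\ell^2}$. We claim that
$$f(z)=\sum_{m\ge0}\frac{(\alpha_0)_m\cdots(\alpha_{\ell-1})_m}{m!^{\ell}}\,\frac{z^m}{\ell m+1}$$
is the diagonal of a rational function in $\ell+1$ variables.

Here $D$ is the sum of the interlacing divisors $[\alpha_i]-[1]$. For $s\notin\Z$, the integer $N_D(k,s)$ counts the indices $i$ with $\fr{k\alpha_i}\le\fr{ks}$. The poles coming from the gamma factors therefore satisfy (3), and it remains to see that $c_D(1/\ell)\ge1$. Write $k\equiv r(1+j\ell)\bmod\ell^2$ with $1\le r<\ell$. For $i\equiv-j\bmod\ell$ we get
$$\fr{k\alpha_i}=ra_i/\ell^2<r/\ell=\fr{k/\ell},$$
which proves the claim. When $r=1$, no other index $i$ satisfies this inequality. So the series ceases to be globally bounded if any one factor $(\alpha_i)_m/m!$ is removed.

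For $\ell=3$ and $(a_0,a_1,a_2)=(1,1,2)$, we find that
$${}_4F_3\left(\tfrac19,\tfrac49,\tfrac59,\tfrac13;\tfrac43,1,1;z\right)$$
is the diagonal of a rational function in four variables.
\end{exem}

\begin{exem}
Consider
$$u(m)=\frac1{7m+1}\binom{2m}{m}\binom{4m}{2m}\binom{22m}{11m}.$$
The factor $\binom{2am}{am}$ contributes $1$ to $N_D(k,1/7)$ if $\fr{ak/7}>1/2$, and $0$ otherwise. For $a=1,2,11$, this happens when $k$ modulo $7$ lies in $\{4,5,6\}$, $\{2,3,6\}$, $\{1,3,5\}$ respectively. These three sets cover $(\Z/7\Z)^*$, and no two of them do. Hence $c_D(1/7)=1$. The other poles satisfy (3), because the product of the three binomial coefficients is an integer. Therefore $\sum u(m)z^m$ is the diagonal of a rational function in four variables.
\end{exem}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

It is convenient to work over $\C$, with algebraic power series, and to ignore finitely many terms of each sequence.

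\begin{defi}
For $t\ge1$, a complex sequence $u$ belongs to $\cD_t$ if there is an algebraic power series $G\in\C[[x_1,\ldots,x_t]]$ such that $u(m)=[x_1^m\cdots x_t^m]G$ for all large $m$.
\end{defi}

We write $\mathbb K_t=\C((x_1))\cdots((x_t))$ for the field of iterated Laurent series.

\begin{lemm}\label{diag}\hfill
\begin{enumerate}[label=(\alph*)]
\item The set $\cD_t$ is a vector space, stable under multiplication by polynomials in $m$ and under the shifts $m\mapsto m\pm1$. Moreover, $\cD_t\cdot\cD_{t'}\subset\cD_{t+t'}$.
\item Let $F\in\mathbb K_t$ be a quotient of two algebraic power series, and let $w\in\Z_{>0}^t$ and $v\in\Z^t$. Then $m\mapsto[x^{mw+v}]F$ belongs to $\cD_t$.
\item If $u:\Z_{\ge0}\to\Q$ belongs to $\cD_t$, then $\sum u(m)z^m$ is the diagonal of a rational power series in $\Q[[x_0,\ldots,x_t]]$.
\end{enumerate}
\end{lemm}

\begin{lemm}\label{val}
In Theorem~\ref{main}, assertion (2) implies assertion (3), without any hypothesis on $D$.
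\end{lemm}

\begin{theo}\label{onepole}
For $1\le j\le t$, consider an interlacing pair with divisor $D_j$ and coefficient sequence $\cQ_j$. Put $D=\sum_jD_j$ and $\cQ=\prod_j\cQ_j$. Let $s\le0$ be rational and let $c\le c_D(s)$ be an integer. Then there is $P\in\C[T]$ such that $P(-s)\ne0$ and
$$\frac{P(m)\cQ(m)}{(m+s)^c}\in\cD_t.$$
\end{theo}

We first show how these three statements give the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
A rational power series over $\Q$ converges near the origin, and its coefficients become integers after rescaling the series and the variables. So (1) implies (2). By Lemma~\ref{val}, (2) implies (3).

Assume (3) and put $u=R\,\Gamma_\ab$. By Lemma~\ref{diag}(c), it suffices to show that $m\mapsto u(m)$ belongs to $\cD_t$. By Lemma~\ref{diag}(a), the set
$$I=\{P\in\C[T]: P(m)u(m)\in\cD_t\}$$
is an ideal. We must show that $I=\C[T]$.

Write $D=D_1+\cdots+D_t$ with $D_j$ interlacing, and let $\Gamma_0$ be the product of the gamma quotients of the corresponding interlacing pairs. Then $\Gamma_0(m)$ is a constant multiple of $\cQ(m)$. This sequence lies in $\cD_t$, because each $\cQ_j$ lies in $\cD_1$. Since $\Gamma_0$ and $\Gamma_\ab$ have the same divisor $D$, the quotient $u/\Gamma_0$ is a rational function. Its denominator belongs to $I$. The roots of this denominator are poles of $u$ or zeros of $\Gamma_0$, so they are rational.

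Suppose that $I\ne\C[T]$. Then all elements of $I$ vanish at some $\tau\in\Q$. Choose an integer $J$ such that $s=-\tau-J\le0$. The function $\Gamma_0$ has neither a zero nor a pole at $-s$. Hence
$$u(T-J)=\frac{P_1(T)}{P_2(T)}\cdot\frac{\Gamma_0(T)}{(T+s)^c},$$
where $P_1,P_2$ are polynomials that do not vanish at $-s$, and $c=-\operatorname{ord}_\tau u$. Now $c_D(s)\ge0$, because each $N_{D_j}$ takes its values in $\{0,1\}$. So (3) gives $c\le c_D(s)$.

Let $P$ be given by Theorem~\ref{onepole}. Then $P(m)P_2(m)u(m-J)$ belongs to $\cD_t$. Shifting $m$, we find that $(PP_2)(T+J)$ belongs to $I$. This polynomial does not vanish at $\tau$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{mum} and~\ref{binom}]
In Corollary~\ref{mum}, $D$ is a sum of divisors $[\alpha]-[1]$ with $\alpha\notin\Z$, and these are interlacing. If the sum is empty, then $\Gamma_\ab$ is a rational function, and it has no pole by Lemma~\ref{val}. The series is then rational.

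In Corollary~\ref{binom}, each binomial coefficient is $\binom{am}{a'm}$ times a rational function without pole in $\Z_{\ge0}$. We have $\binom{am}{a'm}=\lambda^m\cQ_\ab(m)$ with $\lambda\in\Q^*$, where $\bm\alpha$ consists of the $i/a$ in $(0,1]$, and $\bm\beta$ consists of the $i/a'$ and the $i/(a-a')$ in $(0,1]$. For this divisor and $y=\fr{ks}$,
$$N(k,s)=\lfloor ay\rfloor-\lfloor a'y\rfloor-\lfloor(a-a')y\rfloor\in\{0,1\},$$
and the coefficient of $[1]$ is $-1$. So the divisor is interlacing, and Theorem~\ref{main} applies after rescaling $z$. The last assertion follows from \cite[Theorem 3.5]{BLS}, which identifies multiple binomial sums with coefficient sequences of diagonals.
\end{proof}

\section{Proof of Theorem~\ref{onepole}}\label{sec_onepole}

\subsection{A reduction}
We may assume that $c=c_D(s)$. We first dispose of the factors that have a parameter congruent to $s$ modulo $\Z$.

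If $s$ is congruent to a lower parameter of the $j$-th pair, then $N_{D_j}(k,s)=0$ for every $k$. This factor contributes nothing to $c_D(s)$, and $\cQ_j\in\cD_1$.

If $s$ is congruent to an upper parameter $\alpha$ of the $j$-th pair, then $N_{D_j}(k,s)=1$ for every $k$. This factor contributes exactly $1$ to $c_D(s)$. Write $s=\alpha-r$, so that $r\ge1$. In the identity
$$\cQ_j(m-r)=\cQ_j(m)\prod_i\frac{(m-r+\beta_i)_r}{(m-r+\alpha_i)_r},$$
the rational function has a simple pole at $m=-s$, because the parameters of an interlacing pair are distinct modulo $\Z$. Hence $P_j(m)\cQ_j(m)/(m+s)\in\cD_1$ for some polynomial $P_j$ with $P_j(-s)\ne0$.

By the product rule of Lemma~\ref{diag}(a), it is enough to treat the remaining factors. From now until the end of Section~\ref{sec_vanish} we therefore assume that
\begin{equation}\label{nonres}
\text{no parameter is congruent to $s$ modulo $\Z$, and }1\le c\le c_D(s).
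\end{equation}
Note that $c\le t$. We fix a common denominator $d$ of $s$ and of all the parameters.

\subsection{A product of curves}
Fix $j$, write $(\ab)$ for the $j$-th pair, and let $n$ be its length. Let $W_j$ be the space of solutions of $\mathcal L(\ab)$ multiplied by $z^s$. The $\beta_i$ are distinct modulo $\Z$, so $W_j\subset\C((z^{1/d}))$. This space contains
$$y_j=z^s\sum_{m\ge0}\cQ_j(m)z^m.$$
Its local exponents are
\begin{equation}\label{expo}
s+1-\beta_i\ \text{ at }0,\qquad \alpha_i-s\ \text{ at }\infty,\qquad 0,\ldots,n-2,\ \gamma-1\ \text{ at }1,
\end{equation}
where $\gamma=\sum_i(\beta_i-\alpha_i)$. By interlacing, $0<\gamma<1$.

By \cite{BH}, the field $\C(z)(W_j)$ is a finite Galois extension of $\C(z)$, and its Galois group $G_j$ acts on $W_j$ by an irreducible representation $\rho_j$. Let $z_j:\overline C_j\to\mathbb P^1$ be the corresponding cover of smooth projective curves. It is unramified outside $0,1,\infty$. We put $C_j=z_j^{-1}(\mathbb P^1\setminus\{0,\infty\})$.

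The form $\omega_j=y_j\,dz_j/z_j$ is regular on $C_j$. Indeed, at a point above $1$ with ramification index $r$, its order is an integer at least equal to $r(\gamma-1)+r-1>-1$.

We now set
$$X=\prod_jC_j,\qquad \overline X=\prod_j\overline C_j,\qquad G=\prod_jG_j,\qquad \rho=\rho_1\boxtimes\cdots\boxtimes\rho_t,$$
$$h=z_1\cdots z_t,\qquad \omega=\omega_1\wedge\cdots\wedge\omega_t.$$
The function $h$ is invertible on $X$ and invariant under $G$. Let $e\in\Q[G]$ be the central idempotent that projects onto the isotypic components of the conjugates $\rho^\sigma$, for $\sigma\in\operatorname{Aut}(\C)$. These conjugates include the dual of $\rho$, so $e$ is invariant under $g\mapsto g^{-1}$. The translates of $\omega$ span a copy of $\rho$, so $e\omega=\omega$.

On a smooth complex variety, let $\cH^q$ be the $q$-th cohomology sheaf of the algebraic de Rham complex $\Omega^\bullet$ in the Zariski topology. By Grothendieck's comparison theorem, it is the sheaf associated with $U\mapsto H^q(U(\C),\C)$.

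\begin{prop}\label{vanish}
Under assumption \eqref{nonres}, we have $eH^r(X,\cH^q)=0$ for all $q$ and all $r<c$.
\end{prop}

\begin{prop}\label{exact}
Suppose that $eH^r(X,\cH^{t-r})=0$ for all $r<c$. Then there are rational $(t-1)$-forms $\eta_0,\ldots,\eta_{c-1}$ on $X$ such that
\begin{equation}\label{chain}
d\eta_0=\omega,\qquad d\eta_i=-\frac{dh}h\wedge\eta_{i-1}\quad(1\le i<c).
\end{equation}
\end{prop}

Granting these two propositions, we finish the proof.

\begin{proof}[Proof of Theorem~\ref{onepole}]
Put $z_j=x_j^d$, so that $\C(C_j)\subset\C((x_j))$. These inclusions embed $\C(X)$ in $\mathbb K_t$, and every element of $\C(X)$ becomes a quotient of two algebraic power series. The derivations $z_j\partial/\partial z_j$ act termwise on the expansions.

Let $\mu=\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_t}{z_t}$. For $F\in\C(X)$, let $\lambda_m(F\mu)$ be the coefficient of $(x_1\cdots x_t)^{d(m+s)}$ in $F$. By Lemma~\ref{diag}(b), the sequence $m\mapsto\lambda_m(F\mu)$ belongs to $\cD_t$. By construction, $\lambda_m(\omega)=\cQ(m)$.

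Any rational $(t-1)$-form can be written $\eta=\sum_j(-1)^{j-1}F_j\bigwedge_{i\ne j}dz_i/z_i$. Then
$$d\eta=\Big(\sum_jz_j\frac{\partial F_j}{\partial z_j}\Big)\mu,\qquad \frac{dh}h\wedge\eta=\Big(\sum_jF_j\Big)\mu,$$
and so
$$\lambda_m(d\eta)=(m+s)\,\lambda_m\Big(\frac{dh}h\wedge\eta\Big).$$
By Propositions~\ref{vanish} and~\ref{exact}, there are forms $\eta_i$ satisfying \eqref{chain}. Put $u_i(m)=\lambda_m(\frac{dh}h\wedge\eta_i)$. Applying $\lambda_m$ to \eqref{chain} gives
$$(m+s)u_0(m)=\cQ(m),\qquad (m+s)u_i(m)=-u_{i-1}(m).$$
Hence $\cQ(m)/(m+s)^c=(-1)^{c-1}u_{c-1}(m)$, and this sequence belongs to $\cD_t$.
\end{proof}

\section{Proof of Proposition~\ref{exact}}\label{sec_exact}

Consider the $G$-equivariant complex of Zariski sheaves
$$K=\Omega^\bullet_X\otimes_\C\C[\varepsilon]/(\varepsilon^c),\qquad \nabla=d+\varepsilon\,\frac{dh}h\wedge.$$
The system \eqref{chain} says that $\omega=\nabla(\sum_i\varepsilon^i\eta_i)$ in the stalk $K_\xi$ at the generic point $\xi$ of $X$.

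Let $\tau_{\le q}\Omega^\bullet$ be the subcomplex made of all forms of degree less than $q$ and of the closed forms of degree $q$. The form $dh/h$ is regular and closed, so the wedge product with it maps $\tau_{\le q}\Omega^\bullet$ into $\tau_{\le q+1}\Omega^\bullet$. Therefore
$$K'=\bigoplus_{i=0}^{c-1}\varepsilon^i\,\tau_{\le t-c+i}\,\Omega^\bullet$$
is an equivariant subcomplex of $K$. It is zero in degree $t$.

We claim that $e\,\mathbb H^t(X,K/K')=0$. The powers of $\varepsilon$ filter $K/K'$, with graded pieces $\Omega^\bullet/\tau_{\le t-c+i}\Omega^\bullet$. The cohomology sheaf of such a piece in degree $q$ is $\cH^q$ if $q>t-c+i$, and is zero otherwise. Its hypercohomology in degree $t$ is thus filtered by subquotients of the groups $H^r(X,\cH^{t-r})$ with $t-r>t-c+i$. All these indices satisfy $r<c$. Since applying the idempotent $e$ is an exact functor, the claim follows from the hypothesis.

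The form $\omega$ is a global section of $K$ of top degree. It defines a class in $\mathbb H^t(X,K/K')$ that is fixed by $e$, and this class is zero by the claim. Its image in
$$H^t(K_\xi/K'_\xi)=K_\xi^t/\nabla K_\xi^{t-1}$$
is then zero as well, which is what we had to prove. \qed

\section{Proof of Proposition~\ref{vanish}}\label{sec_vanish}

Besides Theorem~\ref{hodge}, we use the following known results. Here $\{x\}\in[0,1)$ is the fractional part of $x$.

\begin{enumerate}[label=(\textbf{F}\arabic*)]
\item (Chevalley--Weil \cite{CW}.) Let $C\to\mathbb P^1$ be a Galois cover, and let $\pi$ be a nontrivial irreducible representation of its group, of dimension $n$. Let $\exp(2\pi i\theta)$ run through the eigenvalues in $\pi$ of the local monodromies at all the branch points. Then $\pi$ has multiplicity $-n+\sum_\theta\{-\theta\}$ in $H^0(C,\Omega^1)$.
\item (Abdulali \cite{Ab}; see also Hazama \cite{Ha}.) An irreducible effective polarizable rational Hodge structure of weight $w$, whose Mumford--Tate group is a torus, embeds in $H^w(Y,\Q)$ for some abelian variety $Y$ of CM type.
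\item (Kimura \cite{Ki}.) On a product of smooth projective curves, a homologically trivial self-correspondence of degree zero, with rational coefficients, is nilpotent modulo rational equivalence.
\item (Bloch--Ogus \cite{BO}.) For a smooth variety $Y$, the groups $H^r(Y,\cH^q)$ are the cohomology groups of a natural complex whose term of degree $r$ is $\bigoplus_xH^{q-r}(\C(x),\C)$, the sum being over the points $x\in Y$ of codimension $r$.
\item (\cite[Appendix]{CTV}.) If $Y$ and $Y'$ are smooth and projective, a class in $\mathrm{CH}^{\dim Y+a}(Y\times Y')$ induces maps $H^r(Y,\cH^q)\to H^{r+a}(Y',\cH^{q+a})$. These maps are compatible with composition, and graphs of automorphisms act in the natural way.
\end{enumerate}

The proof has five steps.

\textbf{Step I: Hodge types on one curve.} Let $\sigma\in\operatorname{Aut}(\C)$ act on the $d$-th roots of unity as the $k$-th power. We show that the $\rho_j^\sigma$-isotypic part of $H^1(\overline C_j,\C)$ has pure type $(1-N,N)$, where $N=N_{D_j}(k,s)$.

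Put $a_i=\fr{k\alpha_i}$, $b_i=\fr{k\beta_i}$, $x=\fr{ks}$ and $g=\sum_i(b_i-a_i)$. Then $g\equiv k\gamma$ modulo $\Z$, and $0<g<1$ by interlacing. By \eqref{nonres}, the number $x$ differs from all the $a_i$ and $b_i$. In particular $\rho_j^\sigma$ is nontrivial. Its exponents are those of \eqref{expo} multiplied by $k$, modulo $\Z$. By (\textbf F1), its multiplicity in $H^{1,0}$ is
\begin{align*}
&-n+\sum_i\{b_i-x\}+\sum_i\{x-a_i\}+(1-g)\\
&\qquad=-n+g+\#\{i:b_i<x\}+\#\{i:a_i>x\}+1-g=1-N.
\end{align*}
Its multiplicity in $H^{0,1}$ is that of its dual in $H^{1,0}$, namely $-n+\sum_\theta\{\theta\}$. Exactly $2n+1$ of the exponents are not integers, so the two multiplicities add up to $1$. This proves the assertion. Since $k\mapsto-k$ corresponds to duality, it also shows that $N_{D_j}(-k,s)=1-N_{D_j}(k,s)$.

\textbf{Step II: Hodge types on the product.} Put $V=eH^*(\overline X,\Q)$. The group $G_j$ acts trivially on $H^0(\overline C_j)$ and $H^2(\overline C_j)$. By the K\"unneth formula, $V\subset H^t(\overline X,\Q)$, and $V_\C$ is the sum over $\sigma$ of the tensor products of the isotypic parts considered in Step~I. The Hodge types of $V$ are therefore
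$$\big(t-N_D(k,s),\,N_D(k,s)\big)=\big(N_D(-k,s),\,N_D(k,s)\big).$$
Both entries are at least $c$. So the Tate twist $V(c)$ is effective, of weight $t-2c$.

Let $H_j\subset H^1(\overline C_j,\Q)$ be the rational Hodge substructure cut out by the conjugates of $\rho_j$. There are a quotient $B_j$ of the Jacobian and a morphism $\varphi_j:\overline C_j\to B_j$ such that $\varphi_j^*$ identifies $H^1(B_j,\Q)$ with $H_j$. By Step~I, the Hodge decomposition of $H_j$ is given by idempotents in the centre of $\C[G_j]$. Hence the Mumford--Tate group of $H_j$ lies in the torus defined by the centre of $\Q[G_j]$, and $B_j$ is of CM type.

Put $B=\prod_jB_j$, $b=\dim B$ and $\varphi=\prod_j\varphi_j:\overline X\to B$. The image of $\varphi^*:H^t(B,\Q)\to H^t(\overline X,\Q)$ contains $V$. In particular, the Mumford--Tate group of $V$ is a torus. The intersection pairing is nondegenerate on $V$, because $e$ is self-adjoint. By the projection formula, the Gysin map
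$$\varphi_*:H^t(\overline X,\Q)\to H^{2b-t}(B,\Q)(b-t)$$
is therefore injective on $V$.

\textbf{Step III: algebraic correspondences.} Write $V=\bigoplus_iV_i$ with $V_i$ irreducible. By (\textbf F2) applied to $V_i(c)$, we may regard $V_i$ as a Hodge substructure of $H^{t-2c}(Y_i,\Q)(-c)$, with $Y_i$ an abelian variety of CM type. Polarizable Hodge structures are semisimple. So Step~II provides morphisms of Hodge structures
$$H^{2b-t}(B,\Q)(b-t)\xrightarrow{\ \pi_i\ }H^{t-2c}(Y_i,\Q)(-c)\xrightarrow{\ \iota_i\ }H^t(B,\Q)$$
such that $\pi_i\varphi_*$ restricts on $V$ to the projection onto $V_i$, and $\varphi^*\iota_i$ restricts to the identity on $V_i$.

The maps $\pi_i$ and $\iota_i$ are Hodge classes on $B\times Y_i$, which is of CM type. By Theorem~\ref{hodge} they are induced by algebraic cycles with rational coefficients, which we denote by the same letters. The correspondence
$$Z=\sum_i(\varphi^*\circ\iota_i)\circ(\pi_i\circ\varphi_*)\in\mathrm{CH}^t(\overline X\times\overline X)_\Q$$
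then acts as the identity on $V$.

\textbf{Step IV: vanishing on $\overline X$.} Regard $e$ as a correspondence on $\overline X$. By Step~III, $\Theta=e-eZe$ acts as zero on $H^*(\overline X,\Q)$. By (\textbf F3), it is nilpotent.

Let $r<c$. The cycle $\pi_i\circ\varphi_*$ has codimension $t-c$ in $\overline X\times Y_i$. By (\textbf F5), it maps $H^r(\overline X,\cH^q)$ to $H^{r-c}(Y_i,\cH^{q-c})$, which is zero. So $Z$ acts as zero on $H^r(\overline X,\cH^q)$, and $\Theta$ acts there as $e$. An operator that is both idempotent and nilpotent is zero. Hence $eH^r(\overline X,\cH^q)=0$.

\textbf{Step V: vanishing on $X$.} The complex (\textbf F4) of $X$ is the quotient of that of $\overline X$ by the summands attached to the points $x\in\overline X\setminus X$. Such a point lies on a divisor
$$\overline C_1\times\cdots\times\{P\}\times\cdots\times\overline C_t,$$
where $P\in\overline C_j$ is above $0$ or $\infty$. The inertia group $I_P\subset G_j$ fixes this divisor pointwise, so it acts trivially on the summand attached to $x$.

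By \eqref{nonres} and \eqref{expo}, no exponent of $W_j$ at $0$ or $\infty$ is an integer. So no $\rho^\sigma$ has a nonzero $I_P$-invariant vector, and $e$ kills every $I_P$-invariant vector of every representation of $G$. The two complexes therefore have the same image under $e$. This gives
$$eH^r(X,\cH^q)=eH^r(\overline X,\cH^q)=0\qquad(r<c),$$
and completes the proof. \qed

\section{Proof of Lemma~\ref{diag}}\label{sec_diag}

(a) Algebraic power series are stable under sums and products, under $x_1\partial/\partial x_1$, and under $G\mapsto(G-G|_{x_i=0})/x_i$. The derivation multiplies the diagonal sequence by $m$. Applying the last operation for every $i$ shifts the sequence in one direction, and multiplying by $x_1\cdots x_t$ shifts it in the other. For the product rule, multiply two series in disjoint sets of variables.

For (b) and (c) we use the following remark.

\smallskip
$(*)$ \emph{If $G$ is an algebraic (respectively rational) power series and $w$ is a vector of positive integers, then $\sum_m([x^{mw}]G)z^m$ is the diagonal of an algebraic (respectively rational) power series in the same number of variables.}
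\smallskip

Indeed, average $G(\zeta_1x_1,\zeta_2x_2,\ldots)$ over all roots of unity with $\zeta_i^{w_i}=1$. The result has the form $G'(x_1^{w_1},x_2^{w_2},\ldots)$, and $G'$ is the required series.

(b) Order $\Z^t$ by declaring a vector positive when its last nonzero coordinate is positive. Then $\mathbb K_t$ is the field of series with well-ordered support. For an integer $M\ge1$, define $\Lambda\in\mathrm{GL}_t(\Z)$ by
$$(\Lambda\nu)_i=\nu_i+M\nu_{i+1}+\cdots+M^{t-i}\nu_t.$$
This map preserves the order and sends $\Z_{\ge0}^t$ into itself. So $x^\nu\mapsto x^{\Lambda\nu}$ is an automorphism of $\mathbb K_t$ that sends algebraic power series to algebraic power series. Any given positive vector is sent into $\Z_{\ge0}^t$ when $M$ is large.

Write $F=F_1/F_2$ with $F_1,F_2$ algebraic power series, and let $\nu^0$ be the smallest exponent of $F_2$. By Dickson's lemma, the support of $F_2$ is covered by finitely many sets $\nu^i+\Z_{\ge0}^t$, with $\nu^i$ in this support. Choose $M$ such that all the $\Lambda(\nu^i-\nu^0)$ lie in $\Z_{\ge0}^t$. The automorphism then turns $F_2$ into a monomial times an invertible power series. It thus turns $F$ into $x^{-\Lambda\nu^0}G$, with $G$ an algebraic power series.

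Put $w'=\Lambda w\in\Z_{>0}^t$ and $v'=\Lambda(v+\nu^0)$, and choose $m_0$ with $m_0w'-v'\in\Z_{\ge0}^t$. Then
$$[x^{mw+v}]F=[x^{mw'+v'}]G=[x^{(m+m_0)w'}]\big(x^{m_0w'-v'}G\big).$$
This sequence belongs to $\cD_t$ by $(*)$ and (a).

(c) After adding a polynomial to $G$, we have $u(m)=[x_1^m\cdots x_t^m]G$ for all $m\ge0$. By Denef and Lipshitz \cite[Theorem 6.2]{DL}, there is a rational power series $H(x_0,\ldots,x_t)$ such that $[x^\nu]G=[x_0^{\nu_1+\cdots+\nu_t}x^\nu]H$ for all $\nu$. Applying $(*)$ with $w=(t,1,\ldots,1)$, we write $\sum u(m)z^m$ as the diagonal of $P_1/P_2$, with $P_1,P_2\in\C[x_0,\ldots,x_t]$ and $P_2(0)=1$.

The coefficients of $P_1$ and $P_2$ generate a $\Q$-algebra of finite type. Reducing modulo a maximal ideal leaves the rational numbers $u(m)$ unchanged, so we may assume that these coefficients lie in a number field. The average of the Galois conjugates of $P_1/P_2$ has coefficients in $\Q$ and has the same diagonal. \qed

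\section{Proof of Lemma~\ref{val}}\label{sec_val}

By (2), for every large prime $p$ all the numbers $R(m)\cQ_\ab(m)$ are $p$-integral. Let $\tau$ be a pole of $u=R\,\Gamma_\ab$, of order $c$.

Suppose first that $\tau\notin\Q$. Then $\tau$ is a pole of $R$, and its minimal polynomial $P\in\Z[T]$ has degree at least two. By Nagell's theorem \cite{Na}, the greatest prime factor of $P(1)\cdots P(M)$, divided by $M$, tends to infinity. So there are pairs $(m,p)$ with $p\mid P(m)$ and $p/m$ arbitrarily large. When $p/m$ is large enough, $\cQ_\ab(m)$ is a $p$-adic unit and $v_p(R(m))<0$. This is a contradiction, so $\tau\in\Q$.

Choose an integer $J\ge0$ such that $s=-\tau-J$ is smaller than all the parameters. Then $\Gamma_\ab$ has neither a zero nor a pole at $-s$. Hence the rational function $R_J(T)=u(T-J)/\Gamma_\ab(T)\in\Q(T)$ has a pole of order $c$ at $-s$. For large $m$,
\begin{equation}\label{shift}
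R_J(m)\cQ_\ab(m)=R(m-J)\cQ_\ab(m-J).
\end{equation}

Let $d$ be a common denominator of $s$ and of the parameters, and let $k$ be prime to $d$. By Dirichlet's theorem there are arbitrarily large primes $p$ with $kp\equiv1\bmod d$. For such a prime, $m=p\fr{ks}-s$ is an integer, and it tends to infinity with $p$. For large $p$ we have $v_p(m+s)=1$, and so $v_p(R_J(m))=-c$.

We now compute $v_p((\gamma)_m)$ for a parameter $\gamma$, as in \cite{C86} and \cite[Lemma 2.2]{V22}. The factors of $(\gamma)_m$ that are divisible by $p$ are the numbers $p\theta$ such that
$$\theta\equiv k\gamma\bmod\Z,\qquad \gamma\le p\theta<p\fr{ks}+\gamma-s.$$
Recall that $\gamma\notin\Z_{\le0}$ and $\gamma>s$. For large $p$, these inequalities are therefore equivalent to $0<\theta\le\fr{ks}$. So $v_p((\gamma)_m)$ equals $1$ if $\fr{k\gamma}\le\fr{ks}$, and equals $0$ otherwise. Summing over the parameters gives
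$$v_p(\cQ_\ab(m))=N_D(k,s).$$
The number \eqref{shift} is $p$-integral, so $c\le N_D(k,s)$. Since $k$ was arbitrary, $c\le c_D(s)=c_D(-\tau)$. \qed

\end{document}
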